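\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ba}{\mathbin{\Box\kern-1.5pt\raise1pt\hbox{$\mathord{\rightarrow}$}}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\VSig}{\mathbf{V}\Sigma}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\sse}{\subseteq}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\stone}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\title{Strong Completeness for the Extensions of\\ Lewis's Counterfactual Logics}
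\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosella and Ugolini proved that the finitely many systems in Lewis's hierarchy of conditional logics are strongly complete with respect to sphere models. We study the same question for axiomatic extensions of these systems, and with respect to sphere frames. For every extension by non-iterative axioms, we show that local strong completeness, global strong completeness, canonicity, and first-order definability of the frames are all equivalent to one decidable condition on finite systems of spheres. All these logics are finitely axiomatizable. When the condition fails, consequence over their frames is $\Pi^1_2$-complete. The condition is necessary for arbitrary extensions, and it yields a characterization of the strongly complete ones among all logics containing either the absoluteness axiom or Stalnaker's axiom. Finally, we show that the range of the decision procedure is optimal: over each of Lewis's systems without absoluteness, strong completeness is undecidable already for axioms of depth two.
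\end{abstract}

\section{Introduction}

In the analysis of Stalnaker \cite{Stalnaker} and Lewis \cite{Lewis73}, a counterfactual $\varphi\ba\psi$ is true at a world when $\psi$ holds at the $\varphi$-worlds most similar to it. Lewis represents similarity by nested sets of worlds, called spheres. He obtains a hierarchy of logics $\VSig$ by adding to a basic system $\ax V$ a subset $\Sigma$ of seven axioms $\ax W,\ax C,\ax N,\ax T,\ax S,\ax U,\ax A$.

Rosella and Ugolini \cite{RU} developed the algebraic semantics and the duality theory of these logics. Their work culminates in the theorem that the local and the global consequence of each $\VSig$ are strongly complete with respect to a class of sphere models. If $\Sigma$ does not contain Stalnaker's axiom $\ax S$, membership in this class depends only on the frame, i.e., on the worlds and their spheres. If it does, membership also depends on the valuation. This dependence cannot be avoided. Dorr and Mandelkern \cite[\S2.2]{DM}, who credit the observation to Fine and Kocurek, show that Stalnaker's logic is not strongly complete for its frames, and neither is any extension of it that is consistent with an infinite descending sequence of antecedents.

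Little else seems to be known about strong completeness for the frames of extensions of $\ax V$. Logics axiomatized by \emph{non-iterative} formulas, in which conditionals are not nested, are always complete \cite{Lewis74}, and even strongly complete \cite{Surendonk,FS}, with respect to neighbourhood frames. However, infinite neighbourhood frames need not come from spheres. Recent work concerns Post completeness in lattices of conditional logics \cite{RW} and the incompleteness of quantified systems \cite{KWW1,KWW2}.

In this work we determine exactly how far the strong completeness theorem of \cite{RU} extends along non-iterative axioms. To each logic we associate the finite systems of spheres that it permits around a world. We call this class \emph{tame} if, wherever it permits arbitrarily many consecutive layers of one world each, it also permits arbitrarily many layers of arbitrary finite size. Tameness is necessary for the strong completeness of any axiomatic extension of $\ax V$. For non-iterative extensions of a canonical logic it is also sufficient, and equivalent to canonicity (Theorem \ref{thm:main}). For non-iterative extensions of Lewis's systems we obtain a dichotomy: either the frames are defined by a first-order sentence and the logic is strongly complete, or consequence over the frames is $\Pi^1_2$-complete (Theorem \ref{thm:dichotomy}).

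The criterion takes a simple form above the two best known systems. A proper non-iterative extension of Lewis's preferred logic $\ax{VC}$ is strongly complete if and only if it bounds the number of spheres. An arbitrary extension of $\ax{VS}$ is strongly complete if and only if it bounds the number of accessible worlds.

In the last part we ask whether an effective criterion exists for arbitrary axioms, and we answer this for each of Lewis's systems (Theorem \ref{thm:decision}). Strong completeness of $\VSig+\varphi$ is always decidable for non-iterative $\varphi$. It is decidable for all $\varphi$ if $\Sigma$ contains the absoluteness axiom $\ax A$. In every other case it is undecidable for $\varphi$ of depth two.

Several of our tools have models in modal logic. Theorem \ref{thm:fine} adapts Fine's canonicity theorem \cite{Fine75}; see \cite{Yamamoto} for a version for monotonic logics. Our use of Higman's lemma resembles Fine's treatment of the extensions of $\ax{S4.3}$ \cite{Fine71}. The undecidability of completeness properties goes back to Thomason \cite{Thomason} and Chagrov (see \cite[Chapter 17]{CZ}).

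\section{Logico-algebraic preliminaries}

In this section we fix the notation and recall the results of \cite{Lewis73,RU} that we need. Formulas are built from denumerably many variables with $\land,\lor,\to,0,1$ and $\ba$. Besides $\neg$ and $\leftrightarrow$, we use the abbreviations
\begin{align*}
\Box\varphi&:=\neg\varphi\ba\varphi, & \varphi\pe\psi&:=\Diamond(\varphi\lor\psi)\to\neg((\varphi\lor\psi)\ba\neg\varphi),\\
\Diamond\varphi&:=\neg\Box\neg\varphi, & \varphi\prec\psi&:=\neg(\psi\pe\varphi).
\end{align*}
The \emph{depth} of a formula is the maximal nesting of $\ba$ in it. A formula is \emph{non-iterative} if its depth is at most one.

A \emph{$\mathsf V$-algebra} is a Boolean algebra with a binary operation $\ba$ such that:
\begin{enumerate}
\item $a\ba a=1$;
\item $(a\ba b)\land(b\ba a)\le(a\ba c)\leftrightarrow(b\ba c)$;
\item $((a\lor b)\ba a)\lor((a\lor b)\ba b)\lor\big(((a\lor b)\ba c)\leftrightarrow((a\ba c)\land(b\ba c))\big)=1$;
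\item $a\ba(b\land c)=(a\ba b)\land(a\ba c)$.
\end{enumerate}
By \cite[\S4.1]{RU}, the axiomatic extensions of the global calculus for $\ax V$ correspond to the varieties of $\mathsf V$-algebras. Accordingly, a \emph{logic} $\LL$ is for us the set of formulas identically equal to $1$ in such a variety, whose members are the \emph{$\LL$-algebras}. The least logic is $\ax V$, and $\LL+\Phi$ is the least logic containing $\LL\cup\Phi$.

The \emph{local} consequence $\Gamma\vdash_{\LL,l}\varphi$ holds if $\bigwedge\Gamma_0\to\varphi\in\LL$ for some finite $\Gamma_0\sse\Gamma$. A set $\Gamma$ is \emph{$\LL$-consistent} if $\Gamma\nvdash_{\LL,l}0$. The \emph{global} consequence $\Gamma\vdash_{\LL,g}\varphi$ holds if $\varphi$ follows from $\Gamma\cup\LL$ by modus ponens and the rule that infers $(\gamma\ba\alpha)\to(\gamma\ba\beta)$ from $\alpha\to\beta$. By the algebraizability theorem of \cite{RU}, this holds exactly when every assignment into an $\LL$-algebra that sends $\Gamma$ to $1$ sends $\varphi$ to $1$. We also use from \cite[\S4.1]{RU} that the congruence filters of a $\mathsf V$-algebra are its lattice filters closed under $\Box$.

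Following Lewis, a \emph{sphere frame} assigns to each element $w$ of a nonempty set $W$ a nested family $\mathcal S(w)$ of subsets of $W$, closed under unions and nonempty intersections. (The closure conditions are not imposed in \cite{RU}; see Remark \ref{rem:nested}.) Let $R(w)=\bigcup\mathcal S(w)$, and let $y\le_wz$ if $z\in R(w)$ and $y$ lies in the least sphere containing $z$. Then $\le_w$ is a total preorder on $R(w)$, and every total preorder arises in this way from its initial segments. We therefore treat frames as first-order structures with the ternary relation $y\le_wz$.

Given a valuation $v$, the formula $\varphi\ba\psi$ is true at $w$ if either $R(w)\cap v(\varphi)=\emptyset$, or there is $z\in R(w)\cap v(\varphi)$ such that every $y\le_wz$ in $v(\varphi)$ is in $v(\psi)$. For $B,C\sse W$ set
\[
B\pe_wC\quad\text{iff}\quad\text{for every }z\in C\cap R(w)\text{ there is }y\in B\text{ with }y\le_wz .
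\]
Then $\varphi\pe\psi$ is true at $w$ iff $v(\varphi)\pe_wv(\psi)$. The relation $\pe_w$ is a total preorder on the subsets of $W$, and
\begin{equation}\label{eq:unions}
B\supseteq C\text{ implies }B\pe_wC,\qquad B\pe_wC_j\text{ for all }j\text{ implies }B\pe_w\bigcup_jC_j .
\end{equation}
The conditional can be recovered from $\pe$ by the valid formulas
\begin{equation}\label{eq:define}
\Diamond\varphi\leftrightarrow(\varphi\prec0),\qquad(\varphi\ba\psi)\leftrightarrow\big(\Diamond\varphi\to((\varphi\land\psi)\prec(\varphi\land\neg\psi))\big).
\end{equation}

Lewis's axioms are the following. Each of the first six is valid in a frame exactly when the condition next to it holds for all $w$.
\[
\begin{array}{lll}
(\ax N)&\Box p\to\Diamond p&R(w)\neq\emptyset\\
(\ax T)&\Box p\to p&w\in R(w)\\
(\ax W)&(p\ba q)\to(p\to q)&w\text{ is }\le_w\text{-least}\\
(\ax C)&\ax W\land((p\land q)\to(p\ba q))&w\text{ is the only }\le_w\text{-least world}\\
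(\ax U)&(\Diamond p\to\Box\Diamond p)\land(\Box p\to\Box\Box p)&R(z)=R(w)\text{ for }z\in R(w)\\
(\ax A)&((p\pe q)\to\Box(p\pe q))\land((p\prec q)\to\Box(p\prec q))&{\le_z}={\le_w}\text{ for }z\in R(w)\\
(\ax S)&(p\ba q)\lor(p\ba\neg q)&
\end{array}
\]
All of them except $\ax U$ and $\ax A$ are non-iterative.

\begin{notation}
Throughout, $\Sigma$ is a subset of these seven axioms, $\VSig=\ax V+\Sigma$, and $\Phi$ is an arbitrary set of non-iterative formulas.
\end{notation}

\begin{theorem}[{\cite[Chapter 6]{Lewis73}}]\label{thm:lewis}
If $\ax S\notin\Sigma$, then $\VSig$ is the set of formulas valid in all frames satisfying the conditions for $\Sigma$.
\end{theorem}

An \emph{$\LL$-frame} is a frame validating $\LL$. We write $\Gamma\models_{\LL,l}\varphi$ if, in every model on an $\LL$-frame, $\varphi$ holds at each world where $\Gamma$ holds. We write $\Gamma\models_{\LL,g}\varphi$ if $\varphi$ holds everywhere in each such model in which $\Gamma$ holds everywhere.

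\begin{definition}
A logic $\LL$ is \emph{locally strongly complete} if $\vdash_{\LL,l}$ and $\models_{\LL,l}$ coincide, and \emph{globally strongly complete} if $\vdash_{\LL,g}$ and $\models_{\LL,g}$ coincide. A statement about \emph{strong completeness} is asserted for each of the two notions.
\end{definition}

Thus $\LL$ is strongly complete exactly when it is sound and strongly complete with respect to some class of frames.

\section{Closed spheres and canonicity}

In this section we attach to each $\mathsf V$-algebra a frame on its Stone space, and give a sufficient condition for this frame to validate the logic of the algebra. The spheres built in \cite{RU} are unions of selected sets. We use instead the algebraic form of Lewis's canonical construction \cite[\S6.1]{Lewis73}, in which the least sphere containing a given point is closed.

\subsection{Canonical frames}

Let $\alg A$ be a nontrivial $\mathsf V$-algebra, $Ul(\alg A)$ its set of ultrafilters, and $\stone(a)=\{x\in Ul(\alg A):a\in x\}$. For an ultrafilter $x$, write $a\pe_xb$ if $(a\pe b)\in x$, and similarly for $\prec_x$. By Theorem \ref{thm:lewis}, formulas valid in all frames take the value $1$ in $\alg A$. Hence $\pe_x$ is a total preorder, $a\ge b$ implies $a\pe_xb$, and either $a\pe_xa\lor b$ or $b\pe_xa\lor b$. Consequently, if $a\prec_x0$, then $\{b:a\prec_xb\}$ is an ideal not containing $a$.

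\begin{definition}
The \emph{canonical frame} of $\alg A$ has universe $Ul(\alg A)$, with $R(x)=\{y:a\prec_x0\text{ for all }a\in y\}$ and, for $y,z\in R(x)$,
\[
y\le_xz\quad\text{iff}\quad\text{for every }a\in y\text{ there is }b\in z\text{ with }a\pe_xb .
\]
A logic $\LL$ is \emph{canonical} if the canonical frame of every nontrivial $\LL$-algebra is an $\LL$-frame.
\end{definition}

The relation $\le_x$ compares by inclusion the $\pe_x$-initial segments generated by $y$ and $z$, so it is a total preorder.

\begin{lemma}\label{lem:stone}
The map $\stone$ embeds $\alg A$ into the algebra of subsets of its canonical frame. Every clopen set meeting $R(x)$ has a $\le_x$-least point.
\end{lemma}
\begin{proof}
For $a\prec_x0$, choose an ultrafilter $y_a$ that contains $a$ and misses $\{b:a\prec_xb\}$. Then $c\pe_xa$ for all $c\in y_a$. Thus $y_a\in R(x)$, and $y_a\le_xz$ whenever $z\in R(x)$ contains some $b$ with $a\pe_xb$. In particular $y_a$ is least in $\stone(a)\cap R(x)$.

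If $a\pe_xb$ and $z\in\stone(b)\cap R(x)$, then $a\prec_x0$ and $y_a\le_xz$. Hence $\stone(a)\pe_x\stone(b)$. If instead $b\prec_xa$, then $b\prec_x0$ and no $y\le_xy_b$ contains $a$, so $\stone(a)\pe_x\stone(b)$ fails. Therefore $\stone$ preserves $\pe$, and by (\ref{eq:define}) it preserves $\ba$.
\end{proof}

\begin{proposition}\label{prop:canonical}
Every canonical logic is locally and globally strongly complete.
\end{proposition}
\begin{proof}
Soundness is clear. If $\Gamma\nvdash_{\LL,g}\varphi$, some assignment $h$ into an $\LL$-algebra sends $\Gamma$, but not $\varphi$, to $1$. If $\Gamma\nvdash_{\LL,l}\varphi$, let $h$ be the natural map onto the Lindenbaum algebra of $\LL$; then some ultrafilter contains $h[\Gamma\cup\{\neg\varphi\}]$. In both cases the canonical frame with the valuation $\stone\circ h$ is a countermodel.
\end{proof}

By Lemma \ref{lem:stone}, these countermodels satisfy the limit assumption for definable antecedents, as those of \cite{RU} do.

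\subsection{First-order classes of frames}

\begin{theorem}\label{thm:fine}
If $\LL$ is the set of formulas valid in a class $\mathsf K$ of frames axiomatized by first-order sentences, then $\LL$ is canonical.
\end{theorem}
\begin{proof}
Let $x$ be an ultrafilter of an $\LL$-algebra $\alg A$. Take a variable $p_a$ for each element $a$, and let $h(p_a)=a$. The set $\{\varphi:h(\varphi)\in x\}$ is finitely satisfiable in $\mathsf K$, since $h$ sends every formula unsatisfiable in $\mathsf K$ to $0$. The truth clauses are first-order. So this set holds at a world $w$ of an $\omega$-saturated model whose frame is in $\mathsf K$.

Let $W'$ be the set of worlds reachable from $w$ in finitely many $R$-steps. If $h(\varphi)=h(\psi)$, then every $\Box^n(\varphi\leftrightarrow\psi)$ holds at $w$, so $\varphi$ and $\psi$ agree on $W'$. Hence $t(y)=\{a:y\Vdash p_a\}$ is an ultrafilter for each $y\in W'$, we have $t(w)=x$, and $a\pe_{t(y)}b$ iff $y\Vdash p_a\pe p_b$. Fix $y\in W'$. Clearly $t$ maps $R(y)$ into $R(t(y))$. Moreover:
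\begin{enumerate}
\item If $z\in R(y)$ and $\zeta\le_{t(y)}t(z)$, then $\zeta=t(z')$ for some $z'\le_yz$. Indeed, for each $a\in\zeta$ there is $b\in t(z)$ with $y\Vdash p_a\pe p_b$, so some $z'\le_yz$ satisfies $p_a$. As $\zeta$ is closed under meets, saturation applies.
\item If $\zeta\in R(t(y))$, there is $z\in R(y)$ such that $t(z)=\zeta$ and $t(z')\le_{t(y)}\zeta$ for all $z'\le_yz$. To see this, consider the ideal $I=\{c:b\prec_{t(y)}c\text{ for all }b\in\zeta\}$. For $b\in\zeta$ and $c\in I$ we have $y\Vdash p_b\prec p_c$. Thus some $z\in R(y)$ satisfies $p_b$ while no $z'\le_yz$ satisfies $p_c$. By saturation, one $z$ works for all $b\in\zeta$ and $c\in I$. Then $t(z)=\zeta$, and $t(z')\cap I=\emptyset$ for $z'\le_yz$, which means $t(z')\le_{t(y)}\zeta$.
\end{enumerate}
We claim that, for arbitrary $B,C\sse Ul(\alg A)$,
\[
B\pe_{t(y)}C\quad\text{iff}\quad t^{-1}[B]\pe_yt^{-1}[C].
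\]
The direction from left to right follows from (1). For the converse, let $\zeta\in C\cap R(t(y))$ and take $z$ as in (2). There is $z'\le_yz$ with $t(z')\in B$, and $t(z')\le_{t(y)}\zeta$ as required.

By the claim and (\ref{eq:define}), if any valuation on the canonical frame is pulled back along $t$, then $y$ and $t(y)$ satisfy the same formulas for all $y\in W'$. Since $\LL$ holds at $w$ under every valuation, it holds at $x$ under every valuation.
\end{proof}

In particular $\VSig$ is canonical whenever $\ax S\notin\Sigma$. Since $\ax S$ is non-iterative, every logic $\VSig+\Phi$ is obtained by adding non-iterative axioms to a canonical logic.

\section{Non-iterative axioms}

The truth of a non-iterative formula at a world involves only the spheres of that world. We use this to describe the non-iterative theorems of a logic by a class of finite structures.

\subsection{Profiles and their images}

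\begin{definition}
A \emph{profile} is a triple $P=(X,\le,x)$, where $\le$ is a total preorder on a possibly empty set $X$, and $x$ is a point that may or may not belong to $X$. Its set of points is $|P|=X\cup\{x\}$. Its \emph{levels} are the equivalence classes of $\le$, and its \emph{height} is their number. The profile of a world $w$ in a frame is $(R(w),\le_w,w)$.
\end{definition}

A valuation on $P$ assigns subsets of $|P|$ to the variables. The relation $\pe$ on subsets and the truth of non-iterative formulas at $x$ are defined as for frames. A frame validates a non-iterative formula iff all its profiles do.

A \emph{colouring} of $P$ is a map $f$ from $|P|$ to a finite set. It determines the finite profile
\[
f(P)=(f[X],\le^f,f(x)),\qquad a\le^fb\ \text{ iff }\ f^{-1}(a)\pe f^{-1}(b).
\]
We call $f(P)$ an \emph{image} of $P$. Isomorphic finite profiles will be identified.

If $X$ is empty or has a least point, the \emph{diagram} $\Delta(P)$ consists of the following formulas in the variables $p_a$, $a\in|P|$:
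\begin{itemize}
\item $p_x$, together with $\neg(p_a\land p_b)$ and $\Box\neg(p_a\land p_b)$ for $a\neq b$;
\item $\Diamond p_a$ for $a\in X$, together with $\neg\Diamond p_x$ if $x\notin X$, and $\Box0$ if $X=\emptyset$;
\item $p_a\pe p_b$ for $a\le b$, $\;p_a\prec p_b$ for $a<b$, and $p_a\pe1$ for each least point $a$.
\end{itemize}
For a finite profile $Q$ we let $\delta_Q=\bigwedge\Delta(Q)$.

\begin{lemma}\label{lem:images}
Let $P$ be a profile and $\varphi$ a non-iterative formula.
\begin{enumerate}
\item $\varphi$ is true in $f(P)$ under $v$ iff it is true in $P$ under $p\mapsto f^{-1}[v(p)]$. Hence $\varphi$ is valid in $P$ iff it is valid in all images of $P$.
\item A finite profile $Q$ is an image of $P$ iff $\delta_Q$ is satisfiable in $P$. Hence an image of an image of $P$ is an image of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonempty finite union of sets is $\pe$-equivalent to a $\pe$-least one among them. So $f^{-1}$ preserves and reflects $\pe$, and the first claim follows by (\ref{eq:define}). For the second, given a valuation on $P$, colour each point by the truth values of the variables of $\varphi$.

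(2) If $Q=f(P)$, the valuation $p_a\mapsto f^{-1}(a)$ satisfies $\delta_Q$. Conversely, if $v$ satisfies $\delta_Q$, the sets $v(p_a)$ are pairwise disjoint. Give the points of $v(p_a)$ the colour $a$. If any points remain, then $Q$ has a least point $a_0$, and we give them the colour $a_0$. This changes no comparison, since $v(p_{a_0})\pe X$. The resulting image is $Q$. The last claim now follows from (1).
\end{proof}

For $Y\sse X$, let $P|_Y$ be the profile $(Y,\le,x)$ with the restricted preorder. We call $Y$ \emph{admissible} if it contains $x$ when $x\in X$, is nonempty when $X$ is, and contains a least point of $X$ when there is one.

\begin{definition}
If $X$ is empty or has a least point, a \emph{sample} of $P$ is a profile $P|_Y$ with $Y$ finite and admissible. Otherwise, a \emph{sample} of $P$ is obtained by taking a finite $Y\sse X$, containing $x$ if $x\in X$, and adding a new nonempty finite level at the bottom of $P|_Y$.
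\end{definition}

A sample of a sample of $P$ is again a sample of $P$. Moreover, for each finite $Q$, there is a first-order formula saying that $Q$ is a sample of the profile of $w$.

\begin{lemma}\label{lem:samples}
Let $P=(X,\le,x)$ be a profile and $Y$ an admissible set.
\begin{enumerate}
\item Every image of $P|_Y$ is an image of $P$.
\item Every sample of $P$ is an image of $P$.
\item If $f$ is a colouring and $Y$ contains a least point of each nonempty $f^{-1}(a)\cap X$, then $f(P|_Y)=f(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ satisfy $\delta_Q$ in $P|_Y$. In $P$ it satisfies all conjuncts of $\delta_Q$ except possibly those of the form $p_a\pe1$. These also hold if the set $Z$ of points of $X$ strictly below all of $Y$ is empty. Otherwise $Z$ has no least point, by admissibility. Then $Z$ contains a strictly descending coinitial sequence of limit length, which can be split into any finite number of disjoint coinitial subsequences. Adding one of them to $v(p_a)$ for each least point $a$ of $Q$, we satisfy $\delta_Q$ in $P$.

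(2) If $X$ is empty or has a least point, apply (1). Otherwise, interpret the variables of the old points of the sample by singletons, and those of the new level by disjoint coinitial subsets of $X$ lying strictly below the old points.

(3) Each colour class meeting $X$ is $\pe$-equivalent, in both profiles, to the singleton of its least point in $Y$.
\end{proof}

\subsection{Finite axiomatizations}

\begin{definition}
For a logic $\LL$, let $\D(\LL)$ be the class of finite profiles that validate all the non-iterative formulas in $\LL$.
\end{definition}

By the previous lemmas, $\D(\LL)$ is closed under images and samples.

\begin{lemma}\label{lem:D}
Let $\LL$ be a logic.
\begin{enumerate}
\item A non-iterative formula belongs to $\LL$ iff it is valid in $\D(\LL)$.
\item A finite profile $Q$ belongs to $\D(\LL)$ iff $\delta_Q$ is $\LL$-consistent.
\item If $\LL=\ax V+\Phi$, then $\LL$ is the set of formulas valid in the finite $\LL$-frames.
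\end{enumerate}
\end{lemma}
\begin{proof}
We use a filtration in the manner of \cite{Lewis74}. Let $\psi\notin\LL$, and consider the canonical frame of the Lindenbaum algebra of $\LL$. Let $f$ colour each ultrafilter by the set of subformulas of $\psi$ whose classes it contains. A valuation on the colours pulls back to a clopen valuation, under which $\LL$ is true by Lemma \ref{lem:stone}. Hence $f(P)\in\D(\LL)$ for every profile $P$ of the canonical frame. If $\psi$ is non-iterative, one of these images refutes it, which proves (1).

For (3), define a frame on the finite set of colours in use. For each colour $c$, choose an ultrafilter of colour $c$, with profile $P$, and let the profile of $c$ be $f(P)$. This frame validates $\Phi$. Make each variable true at the colours that contain it. By induction and Lemma \ref{lem:images}(1), a subformula of $\psi$ is true at $c$ iff it belongs to $c$. So $\psi$ is refuted.

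For (2), if $Q\in\D(\LL)$ then $\neg\delta_Q\notin\LL$, since $Q$ refutes this formula. Conversely, if $\neg\delta_Q\notin\LL$, then by (1) $\delta_Q$ is satisfiable in a member of $\D(\LL)$, of which $Q$ is therefore an image.
\end{proof}

\begin{proposition}\label{prop:basis}
For every logic $\LL$ there are finitely many finite profiles $Q_1,\dots,Q_k\notin\D(\LL)$ such that each finite profile outside $\D(\LL)$ has some $Q_j$ as a sample. The formulas $\neg\delta_{Q_1},\dots,\neg\delta_{Q_k}$ belong to $\LL$ and derive over $\ax V$ all the non-iterative formulas in $\LL$.
\end{proposition}
\begin{proof}
Code a finite profile by the word listing its levels in increasing order. Each letter records the size of the level, whether it is the first level, and whether it contains $x$. Compare two letters by size when their other data agree. This is a well-quasi-order, so by Higman's lemma \cite{Higman} the words are well-quasi-ordered by the existence of a dominating subsequence. Among profiles that agree on whether $x\in X$, such an embedding of words exhibits the first profile as a sample of the second. Thus the sample relation is a well-quasi-order, and we take the finitely many minimal profiles outside $\D(\LL)$.

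By Lemma \ref{lem:D}(2), each $\neg\delta_{Q_j}$ is in $\LL$. Let $\LL'$ be the logic they axiomatize. The class $\D(\LL')$ is closed under samples and contains no $Q_j$, so $\D(\LL')\sse\D(\LL)$. Now apply Lemma \ref{lem:D}(1) to $\LL'$.
\end{proof}

\subsection{Tameness and first-order definability}

Let $Q$ be a finite profile of height $h\ge1$, and let $1\le i\le h$. We denote by $Q[i;n,m]$ the result of inserting $n$ new levels, each with $m$ new points, immediately above the $i$-th level of $Q$.

\begin{definition}
A logic $\LL$ is \emph{tame} if, for all such $Q$ and $i$,
\[
Q[i;n,1]\in\D(\LL)\text{ for all }n\quad\text{implies}\quad Q[i;n,n]\in\D(\LL)\text{ for all }n .
\]
\end{definition}

\begin{example}\label{ex:tame}
Let $O$ be the profile with $X=\{x\}$. A finite profile validates $\ax S$ iff all its levels are singletons. So $\D(\ax{VS})$ contains every $O[1;n,1]$ but not $O[1;2,2]$, and $\ax{VS}$ is not tame. The instance $(1\ba q)\lor(1\ba\neg q)$ of $\ax S$ restricts only the size of the first level, and it axiomatizes a tame logic.
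\end{example}

\begin{lemma}\label{lem:tame}
If $\LL$ is tame and all samples of a profile $P$ are in $\D(\LL)$, then all images of $P$ are in $\D(\LL)$.
\end{lemma}
\begin{proof}
Let $P=(X,\le,x)$, where we may assume $X\neq\emptyset$. Let $f(P)$ have levels $\Lambda_1<\dots<\Lambda_k$. The upward closure of $f^{-1}(a)\cap X$ is the same set $U_i$ for all $a\in\Lambda_i$, and
\[
X=U_1\supsetneq\dots\supsetneq U_k\supsetneq U_{k+1}:=\emptyset .
\]
We build a sample of $P$ from $x$ and the following points.
\begin{itemize}
\item If $U_i$ has a least point, then every colour of $\Lambda_i$ occurs at a least point of $U_i$. Choose one such point for each colour.
\item If $U_1$ has no least point, add $\Lambda_1$ as the new bottom level.
\item If $i>1$ and $U_i$ has no least point, call $i$ \emph{open}. Choose $n_i$ points on distinct levels of $U_i\setminus U_{i+1}$, all strictly below $x$ if $x\in U_i$. This is possible for every $n_i$.
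\end{itemize}
The points chosen for $i$ lie strictly below those chosen for $i+1$. For open $i$, they form a block of $n_i$ consecutive singleton levels, which lies above the first level and does not contain $x$. The sample depends on the numbers $n_i$ only through the lengths of these blocks, and it is always in $\D(\LL)$.

Apply tameness to one open index at a time, keeping the other blocks fixed. We obtain that, for every $n$, replacing each block by $n$ levels of $n$ points gives a member $P'$ of $\D(\LL)$. Take $n$ at least the number of colours. Colour the block of an open $i$ with $\Lambda_i$, using all of $\Lambda_i$ on its first level. Colour the new bottom level, if present, by the identity, and all the other points by $f$.

If $x\in X$ and $f(x)\in\Lambda_i$, then $x\in U_i$, so $x$ is not strictly below the points chosen for $i$. Therefore the colours of $\Lambda_i$ all occur for the first time on one level of $P'$, and these levels strictly increase with $i$. Thus $f(P)$ is an image of $P'$, and it belongs to $\D(\LL)$.
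\end{proof}

\begin{proposition}\label{prop:elementary}
If $\LL$ is tame, the frames validating all the non-iterative formulas in $\LL$ are defined by one first-order sentence.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:images}, \ref{lem:samples} and \ref{lem:tame}, these are the frames in which all samples of all profiles lie in $\D(\LL)$. Equivalently, no profile has as a sample one of the $Q_1,\dots,Q_k$ of Proposition \ref{prop:basis}.
\end{proof}

\section{Strong completeness}

We now prove the characterization of strong completeness, and then apply it to Lewis's systems.

\subsection{The characterization}

Suppose that $\LL$ is not tame. Fix $Q$, $i$ and $k\ge1$ such that $Q[i;n,1]\in\D(\LL)$ for all $n$, but $Q[i;k,k]\notin\D(\LL)$. Given a linear order $\lambda$ on $\mathbb N$, let $P_\lambda$ be obtained by inserting the points $(j,a)\in\mathbb N\times\mathbb N$ immediately above the $i$-th level of $Q$, where
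\[
(j,a)<(j',a')\quad\text{iff}\quad j<j',\ \text{ or }j=j'\text{ and }a<_\lambda a' .
\]

\begin{lemma}\label{lem:test}
For every linear order $\lambda$ on $\mathbb N$ the following hold.
\begin{enumerate}
\item Each finite subset of $\Delta(P_\lambda)$ is satisfiable in a member of $\D(\LL)$. Hence $\Delta(P_\lambda)$ is $\LL$-consistent.
\item If $\lambda$ is a well-order, all images of $P_\lambda$ are in $\D(\LL)$.
\item If $\lambda$ is not a well-order, $\Delta(P_\lambda)$ is not satisfiable in any $\LL$-frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Each sample of $P_\lambda$ that contains all points of $Q$ has the form $Q[i;n,1]$. Every finite subset of $\Delta(P_\lambda)$ lies in the diagram of such a sample, which gives (1). If $\lambda$ is a well-order, then $P_\lambda$ is well-founded. By Lemma \ref{lem:samples}(3), each of its images is then an image of such a sample, which gives (2).

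For (3), let $a_0>_\lambda a_1>_\lambda\cdots$, and suppose that $\Delta(P_\lambda)$ holds under $v$ at a world $w$ of an $\LL$-frame. Put $A_{j,s}=v(p_{(j,a_s)})$ and
\[
B_{j,t}=\bigcup\{A_{j,s}:s\equiv t \pmod k\}\qquad(1\le j\le k,\ 0\le t<k).
\]
Since $A_{j,s+1}\prec_wA_{j,s}$, we have $B_{j,t}\prec_wA_{j,s}$ for every $s$. Using (\ref{eq:unions}), we get
\[
B_{j,t}\pe_wB_{j,t'}\qquad\text{and}\qquad A_{j-1,0}\pe_wB_{j,t}\prec_wA_{j,0}
\]
for all $j,t,t'$. So the sets $B_{j,t}$ form $k$ strictly increasing groups of $k$ equivalent sets. They lie strictly above the sets $v(p_a)$ for $a$ in the first $i$ levels of $Q$, and strictly below those for $a$ in the other levels. All these sets are pairwise disjoint on $R(w)\cup\{w\}$. Interpreting the variables of the new points of $Q[i;k,k]$ by the $B_{j,t}$, we satisfy $\delta_{Q[i;k,k]}$ at $w$. This contradicts Lemma \ref{lem:D}(2).
\end{proof}

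To pass from local to global consequence we use a standard device of modal logic.

\begin{lemma}\label{lem:global}
Let $\LL$ be any logic, $q$ a variable not occurring in $\Gamma$, and $\Gamma^q=\{q\to\gamma:\gamma\in\Gamma\}$. Then $\Gamma^q$ globally entails $\neg q$ over a class of frames iff $\Gamma$ is unsatisfiable in that class. If $\Gamma^q\vdash_{\LL,g}\neg q$, then $\Gamma$ is not $\LL$-consistent.
\end{lemma}
\begin{proof}
If $\Gamma$ holds at $w$, making $q$ true only at $w$ makes $\Gamma^q$ true everywhere. Conversely, if $\Gamma^q$ is true everywhere, $\Gamma$ holds at each $q$-world. For the second claim, a derivation uses only $\Gamma_0^q$ for a finite $\Gamma_0\sse\Gamma$. Substituting $\bigwedge\Gamma_0$ for $q$ turns the premises into tautologies, so $\neg\bigwedge\Gamma_0\in\LL$.
\end{proof}

\begin{theorem}[Characterization of strong completeness]\label{thm:main}
Every locally or globally strongly complete logic is tame. If $\LL$ is obtained by adding non-iterative axioms to a canonical logic, the following are equivalent:
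\begin{enumerate}
\item $\LL$ is locally strongly complete;
\item $\LL$ is globally strongly complete;
\item $\LL$ is canonical;
\item $\LL$ is tame.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\LL$ is not tame, take $\lambda$ that is not a well-order. By Lemma \ref{lem:test}, $\Delta(P_\lambda)$ is $\LL$-consistent and unsatisfiable in $\LL$-frames. So local strong completeness fails, and by Lemma \ref{lem:global} global strong completeness fails too.

By Proposition \ref{prop:canonical}, it remains to show that (4) implies (3). Let $\LL=\LL_0+\Phi$ be tame, with $\LL_0$ canonical. Let $\LL_1$ be axiomatized over $\ax V$ by all the non-iterative formulas in $\LL$. By Lemma \ref{lem:D}(3), $\LL_1$ is the logic of its frames, and by Proposition \ref{prop:elementary} these are first-order definable. Hence $\LL_1$ is canonical, by Theorem \ref{thm:fine}. Every $\LL$-algebra is an algebra of both $\LL_0$ and $\LL_1$. Its canonical frame thus validates $\LL_0$ and $\Phi\sse\LL_1$, and therefore $\LL$.
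\end{proof}

\begin{remark}\label{rem:nested}
Suppose that systems of spheres are only required to be nested, as in \cite{RU}. Then $B\pe_wC$ means that every sphere of $w$ meeting $C$ meets $B$. This is still a total preorder satisfying (\ref{eq:unions}), so Lemma \ref{lem:test}(3) holds for these frames with the same proof. Hence Theorem \ref{thm:main} holds for either notion of frame. So do all our statements about which logics are strongly complete, since they are derived from canonicity or from the failure of tameness.
\end{remark}

\begin{remark}
Some hypothesis on $\LL$ is needed for the equivalence. The extensions of $\ax V+((p\ba q)\leftrightarrow\Box(p\to q))$ are the normal modal logics in another notation, and their frames are Kripke frames. They are all tame, since their profiles have height at most one. Yet some of them are not even weakly complete \cite[Chapter 6]{CZ}.
\end{remark}

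\subsection{A dichotomy over Lewis's systems}

Let now $\LL=\VSig+\Phi$. Moving the non-iterative members of $\Sigma$ into $\Phi$, we may assume that $\Sigma\sse\{\ax U,\ax A\}$. For a profile $P=(X,\le,x)$ we define a frame $\F(P)$ on $|P|$, in which $P$ is the profile of $x$:
\begin{itemize}
\item if $x\notin X$ or $\ax A\in\Sigma$, every world has the preorder $\le$ on $X$;
\item otherwise, $\le_w$ is the result of exchanging $x$ and $w$ in $\le$.
\end{itemize}

\begin{lemma}\label{lem:realize}
$\F(P)$ is an $\LL$-frame iff all images of $P$ are in $\D(\LL)$. If $\ax A\notin\Sigma$, this holds iff $P$ validates $\Phi$.
\end{lemma}
\begin{proof}
If $\F(P)$ is an $\LL$-frame, all images of $P$ are in $\D(\LL)$; and if they are, $P$ validates $\Phi$. For the converses, note that $\F(P)$ validates $\Sigma$ by construction, so we need only check $\Phi$ at each $w\in X$.

Suppose that $P$ validates $\Phi$. If $x\notin X$, then so does $(X,\le,w)$, because a valuation on $X$ can be extended by letting $x$ agree with $w$. If $x\in X$ and $\ax A\notin\Sigma$, all profiles of $\F(P)$ are isomorphic to $P$.

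Finally, let $x\in X$ and $\ax A\in\Sigma$, and suppose that all images of $P$ are in $\D(\LL)$. For a colouring $f$, the images $Q=f(P)$ and $Q'=f(X,\le,w)$ differ only in the distinguished point. The formula $\delta_Q\to\Diamond\delta_{Q'}$ is valid in all frames for $\ax A$, so it belongs to $\LL$ by Theorem \ref{thm:lewis}. As $\delta_Q$ is $\LL$-consistent, so is $\delta_{Q'}$, and $Q'\in\D(\LL)$. Hence $(X,\le,w)$ validates $\Phi$.
\end{proof}

To measure the complexity of a consequence relation, we restrict it to recursively enumerable sets of premises, given by their indices.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Every logic $\LL=\VSig+\Phi$ is finitely axiomatizable, and exactly one of the following holds.
\begin{enumerate}
\item $\LL$ is tame, canonical, and locally and globally strongly complete, and its frames are defined by a first-order sentence.
\item $\LL$ has none of these properties, its frames are not defined by any first-order theory, and both $\models_{\LL,l}$ and $\models_{\LL,g}$ are $\Pi^1_2$-complete.
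\end{enumerate}
\end{theorem}
\begin{proof}
Finite axiomatizability follows from Proposition \ref{prop:basis}. If $\LL$ is tame, (1) follows from Theorem \ref{thm:main}, Proposition \ref{prop:elementary}, and the frame conditions for $\ax U$ and $\ax A$.

Let $\LL$ not be tame. By Theorem \ref{thm:main} it is neither canonical nor strongly complete. By Lemmas \ref{lem:test} and \ref{lem:realize}, each $\Delta(P_\lambda)$ is finitely satisfiable in $\LL$-frames, while
\begin{equation}\label{eq:wo}
\Delta(P_\lambda)\text{ is satisfiable in an $\LL$-frame}\quad\text{iff}\quad\lambda\text{ is a well-order.}
\end{equation}
By compactness, no first-order theory defines the $\LL$-frames.

For the upper bound, take a countable elementary submodel of a countermodel on an $\LL$-frame. It is still a countermodel, and it satisfies the conditions for $\Sigma$. Its profiles are restrictions of the original ones to admissible sets, so they validate $\Phi$ by Lemma \ref{lem:samples}(1). Thus countable $\LL$-frames suffice. Being an $\LL$-frame is a $\Pi^1_1$ property of countable frames, so the existence of a local or global countermodel is $\Sigma^1_2$.

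For the lower bound, let $E\sse\mathbb N$ be $\Sigma^1_2$. By the Kleene--Brouwer normal form (see \cite[Chapter 4]{Moschovakis}), there are linear orders $\lambda(e,\xi)$ on $\mathbb N$, uniformly computable from $e\in\mathbb N$ and $\xi\in2^{\mathbb N}$, such that $e\in E$ iff $\lambda(e,\xi)$ is a well-order for some $\xi$. Take new variables $q_0,q_1,\dots$. For a finite binary sequence $s$, let $\chi_s$ be the conjunction of literals saying that the truth values of the $q_n$ begin with $s$.

The diagram $\Delta(P_{\lambda(e,\xi)})$ can be enumerated uniformly with oracle $\xi$. Let $\Gamma_e$ consist of the formulas $\chi_s\to\gamma$ such that this procedure outputs $\gamma$ using only the initial segment $s$ of the oracle. Then $\Gamma_e$ is recursively enumerable, uniformly in $e$. At a world where the $q_n$ have truth values $\xi$, it is equivalent to $\Delta(P_{\lambda(e,\xi)})$. By (\ref{eq:wo}) and Lemma \ref{lem:global}, $e\notin E$ iff $\Gamma_e\models_{\LL,l}0$ iff $\Gamma_e^q\models_{\LL,g}\neg q$.
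\end{proof}

In the second case, strong completeness cannot be restored by any calculus whose derivations are countable well-founded trees with arithmetically specified steps. Indeed, derivability in such a calculus is $\Sigma^1_2$.

In the presence of absoluteness, the restriction to non-iterative axioms disappears, by a well-known reduction.

\begin{corollary}\label{cor:absolute}
For every formula one can compute a non-iterative formula equivalent to it in $\ax{VA}$. Hence Theorem \ref{thm:dichotomy} holds for every logic containing $\ax{VA}$.
\end{corollary}
\begin{proof}
Let $\theta$ be an innermost conditional in $\varphi$. In a frame for $\ax A$, it has the same truth value at $w$ and at all worlds reachable from $w$. By Theorem \ref{thm:lewis}, $\varphi$ is therefore equivalent in $\ax{VA}$ to $(\theta\land\varphi[1/\theta])\lor(\neg\theta\land\varphi[0/\theta])$. Conclude by induction on the number of occurrences of $\ba$.
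\end{proof}

\subsection{Centering, Stalnaker's axiom, and the limit assumption}

Consider the non-iterative formulas
\[
\ax H_n:=\neg\Big(\Diamond p_n\land\bigwedge_{i<n}(p_i\prec p_{i+1})\Big),\qquad
\ax B_n:=\neg\Big(\bigwedge_{i\le n}\Diamond p_i\land\bigwedge_{i<j\le n}\Box\neg(p_i\land p_j)\Big).
\]
A profile $(X,\le,x)$ validates $\ax H_n$ iff it has at most $n$ levels, and it validates $\ax B_n$ iff $X$ has at most $n$ elements. A logic containing some $\ax H_n$ is vacuously tame.

\begin{corollary}
A strongly complete extension of $\ax{VC}$ either contains some $\ax H_n$ or has the same non-iterative theorems as $\ax{VC}$. A proper extension of the form $\ax{VC}+\Phi$ is strongly complete iff it contains some $\ax H_n$.
\end{corollary}
\begin{proof}
The class $\D(\ax{VC})$ consists of the finite profiles with first level $\{x\}$. Suppose that $\LL\supseteq\ax{VC}$ is tame and contains no $\ax H_n$. Then the heights in $\D(\LL)$ are unbounded. Taking samples, we find in $\D(\LL)$ all the profiles $O[1;n,1]$ of Example \ref{ex:tame}, and by tameness all $O[1;n,n]$. The samples of the latter exhaust $\D(\ax{VC})$. Both claims now follow from Lemma \ref{lem:D}(1) and Theorem \ref{thm:main}.
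\end{proof}

The next result has no restriction on the axioms. For extensions of $\ax{VCS}$, the necessity of the bound is essentially the observation in \cite[\S2.2]{DM}. The proof of sufficiency follows Bellissima's for modal logics of bounded alternativity \cite{Bellissima}.

\begin{corollary}\label{cor:stalnaker}
A logic $\LL\supseteq\ax{VS}$ is strongly complete iff it is canonical iff it is tame iff it contains some $\ax B_n$.
\end{corollary}
\begin{proof}
If $\LL$ contains no $\ax B_n$, then $\D(\LL)$ contains arbitrarily long chains. In a chain with at least $n+2$ points, choose $n$ points different from $x$ and from the least point. Give them distinct colours, and give one further colour to all other points. The image is $O[1;n,1]$. Since $O[1;2,2]$ refutes $\ax S$, the logic is not tame.

Suppose that $\ax B_n\in\LL$, and consider the canonical frame of an $\LL$-algebra. Every $R(x)$ has at most $n$ elements, since $n+1$ points could be separated by disjoint clopen sets. So the truth of a formula at $x$ depends on the valuation at finitely many points only. On these, any valuation agrees with a clopen one, under which $\LL$ is true. Thus $\LL$ is canonical. Proposition \ref{prop:canonical} and Theorem \ref{thm:main} give the remaining implications.
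\end{proof}

The limit assumption of \cite{RU} concerns definable antecedents. Imposed on all sets of worlds, it says that each $\le_w$ is well-founded.

\begin{corollary}
A logic $\LL=\VSig+\Phi$ is strongly complete with respect to its well-founded frames iff it contains some $\ax H_n$.
\end{corollary}
\begin{proof}
If $\ax H_n\in\LL$, then $\LL$ is tame and all its frames are well-founded. Otherwise $\{p_{n+1}\prec p_n:n\in\mathbb N\}$ is $\LL$-consistent and, as in \cite{DM}, unsatisfiable in well-founded frames. Lemma \ref{lem:global} covers the global case.
\end{proof}

\section{Deciding strong completeness}

In this section we determine for which $\Sigma$, and for which depths of $\varphi$, one can decide whether $\VSig+\varphi$ is strongly complete.

\subsection{A finite test for tameness}

\begin{proposition}\label{prop:decidable}
Given $\Sigma$ and a non-iterative formula $\varphi$, it is decidable whether $\LL=\VSig+\varphi$ is tame.
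\end{proposition}
\begin{proof}
We may again assume $\Sigma\sse\{\ax U,\ax A\}$. By Lemma \ref{lem:realize}, $Q=(X,\le,x)$ is in $\D(\LL)$ iff $\varphi$ is valid in $Q$ (if $\ax A\notin\Sigma$), or in $(X,\le,w)$ for all $w\in|Q|$ (if $\ax A\in\Sigma$). So $\D(\LL)$ is decidable. Let $\varphi$ have $k$ variables, and let $M=2^k$. Colouring points by a refuting valuation, we see that every finite profile outside $\D(\LL)$ has an image outside $\D(\LL)$ with at most $M$ points.

By Lemma \ref{lem:samples}(3), an image of $Q[i;n,1]$ with at most $M$ points is an image of a sample of $Q[i;M,1]$. The same holds for $Q[i;n,n]$ and $Q[i;M,M]$. Hence $\LL$ fails to be tame iff, for some $Q$ and $i$,
\begin{equation}\label{eq:test}
Q[i;M,1]\in\D(\LL)\qquad\text{and}\qquad Q[i;M,M]\notin\D(\LL).
\end{equation}
Suppose that (\ref{eq:test}) holds. Take a colouring of $Q[i;M,M]$ with at most $M$ colours and image outside $\D(\LL)$, and choose a least point of each colour that occurs in a level. One of the chosen points lies in the first level. Let $Q'$ be the sample of $Q$ that keeps only $x$ and the chosen points lying in $Q$. Let $i'\ge1$ be the number of its levels that come from the first $i$ levels of $Q$. Then $Q'[i';M,1]$ is a sample of $Q[i;M,1]$, and $Q'[i';M,M]$ has the same image as $Q[i;M,M]$. So (\ref{eq:test}) holds for $Q'$ and $i'$. It thus suffices to test (\ref{eq:test}) for the profiles $Q$ with at most $M+1$ points.
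\end{proof}

\subsection{An algebra that encodes a group}

For undecidability we work above $\ax{VCSU}$, which contains every $\VSig$ with $\ax A\notin\Sigma$. The difficulty is that in this logic every variable-free formula is equivalent to $0$ or $1$, so an axiom cannot name particular sets of worlds. We get around this by building an algebra in which fixed sets can be recovered from \emph{every} sufficiently large partition, by finitely many terms.

By the Novikov--Boone theorem \cite[Chapter 12]{Rotman}, there is a finitely presented group $G$ with undecidable word problem. Present $G$ as a monoid, with generators $a_1,\dots,a_m$ and finitely many relations $\rho=1$. A word equals $1$ in $G$ iff it is obtained from the empty word by inserting and deleting the relators $\rho$. Put $a_{m+1}=1$ and $r=m+2$. For $0\le i,j<r$ with $i\neq j$, let $g_{ij}=a_j$ if $i=0$, and $g_{ij}=1$ otherwise.

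The set $W$ consists of the \emph{ordinary} worlds $(n,g,i)$, with $n\in\mathbb Z$, $g\in G$ and $0\le i<r$; the \emph{limit} worlds $\infty_0,\dots,\infty_{r-1}$; and the \emph{special} worlds $e_0,\dots,e_{r-1}$. We set
\[
C_i=(\mathbb Z\times G\times\{i\})\cup\{\infty_i\},\qquad e_r=(0,1,0).
\]
Note that $e_r$ is an ordinary world. Each world has a \emph{list}, where the indices are taken modulo $r$:
\begin{itemize}
\item the list of $w=(n,g,i)$ is $w$, followed by $(n+1,g\,g_{ij},j)$ for $j=i+1,\dots,i+r-1$;
\item the list of $\infty_i$ is $\infty_i,\infty_{i+1},\dots,\infty_{i+r-1}$;
\item the list of a special world consists of that world alone.
\end{itemize}
Fix a linear order $\lhd$ of the ordinary worlds in which worlds with smaller first coordinate come first. The linear order $\le_w$ on $W$ consists of four consecutive blocks, each omitting the worlds already placed:
\begin{enumerate}
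\item the list of $w$;
\item the limit worlds, by index;
\item the special worlds in cyclic order, starting from $e_i$ if $w\in C_i$, and from $e_0$ if $w$ is special;
\item the ordinary worlds, ordered by $\lhd$ if $w\neq e_0$, and by the reverse of $\lhd$ if $w=e_0$.
\end{enumerate}
We make one modification: for $1\le k\le r$, in the order of $e_k$ the world $e_{k-1}$ is moved to the very end. The resulting frame satisfies the conditions for $\ax C$ and $\ax U$, with $R(w)=W$ for all $w$.

Let $\alg B$ be the Boolean algebra of those $Y\sse W$ such that, for each $i$, all but finitely many worlds of $C_i$ agree with $\infty_i$ on membership in $Y$.

\begin{lemma}
$\alg B$ is closed under $\ba$, and it is a $\ax{VCSU}$-algebra.
\end{lemma}
\begin{proof}
A nonempty $Y\in\alg B$ either is finite or contains a limit world. So it has a unique $\le_w$-least element for each $w$, and $w\in Y\ba Z$ iff this element is in $Z$.

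Let $Y,Z\in\alg B$. The map sending $w\in C_i$ to the entry of its list in $C_j$ is injective. Hence, for all but finitely many $w\in C_i\setminus\{e_r\}$, the lists of $w$ and $\infty_i$ agree entry by entry on membership in $Y$ and in $Z$. If these lists meet $Y$, they determine the same value for $Y\ba Z$. If they do not, $Y$ contains no limit world, and $\le_w$ and $\le_{\infty_i}$ agree on $Y$. Thus $Y\ba Z\in\alg B$. The axioms $\ax C$ and $\ax U$ hold in the frame, and $\ax S$ holds in $\alg B$ by the uniqueness of least elements.
\end{proof}

Let $N=5r+3$. An \emph{$N$-partition} in a Boolean algebra is an $N$-tuple of pairwise disjoint nonzero elements with join $1$.

\begin{lemma}\label{lem:generate}
There is a finite set $\mathcal T$ of terms in $N$ variables such that, at every $N$-partition of $\alg B$, each of $C_0,\dots,C_{r-1},\{e_r\}$ is the value of a term in $\mathcal T$.
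\end{lemma}
\begin{proof}
At most $2r$ cells contain a limit or special world. Hence there are $3(r+1)$ cells that are finite sets of ordinary worlds, and we group them into $r+1$ triples. For a set $Y$ of ordinary worlds, let $Y^\sharp$ be the set of worlds whose list meets $Y$; all of these are ordinary. Below, $Y\prec Z$ denotes the value of the corresponding term in $\alg B$. For disjoint nonempty $Y,Z$, it is the set of worlds whose order reaches $Y$ before $Z$.

We first obtain $\{e_0\}$. In one triple, let $Y$ be the cell whose $\lhd$-least element $y$ is $\lhd$-largest. If $Z\in\alg B$ is disjoint from $Y$ and contains an ordinary world $z\lhd y$, then
\begin{equation}\label{eq:sharp}
(Y\prec Z)\sse\{e_0\}\cup Y^\sharp ,
\end{equation}
since any other world places $z$ before all of $Y$. Let $w$ be the ordinary world whose list has $y$ as its second entry. Then $w\lhd y$, so $w\notin Y$. Among the other two cells of the triple, choose one, $Z$, not containing $w$. Then (\ref{eq:sharp}) holds and $w\in(Y\prec Z)$.

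Suppose that $e_0\notin(Y\prec Z)$, and let $Z'=(Y\prec Z)\setminus Y$. Then $w\in Z'\sse Y^\sharp\setminus Y$, so (\ref{eq:sharp}) also holds for $Z'$. Every element of $Z'$ has a smaller first coordinate than some element of $Y$. Hence the $\lhd$-largest element of $Y$ precedes all of $Z'$ in the order of $e_0$, that is, $e_0\in(Y\prec Z')$.

In either case we have obtained a set that contains $e_0$ and is contained in $\{e_0\}\cup Y^\sharp$. Do this for all triples, with chosen cells $Y_0,\dots,Y_r$. A list has at most $r$ entries, so $Y_0^\sharp\cap\dots\cap Y_r^\sharp=\emptyset$. The intersection of the $r+1$ sets obtained is therefore $\{e_0\}$.

Next, let $1\le k\le r$. The world $e_k$ places $e_{k-1}$ last, and every other world places it before the fourth block. Thus $e_k\in(Y_t\prec\{e_{k-1}\})\sse\{e_k\}\cup Y_t^\sharp$ for each $t$, and
\[
\{e_k\}=\bigcap_{t\le r}\big(Y_t\prec\{e_{k-1}\}\big).
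\]
Finally, with $E=\{e_0,\dots,e_{r-1}\}$, we have $C_i=(E\ba\{e_i\})\setminus E$.

The terms used depend only on which cells play which roles, and on which of the two cases occurs in each triple. There are finitely many possibilities.
\end{proof}

Given elements $c_0,\dots,c_{r-1}$ of any $\mathsf V$-algebra, define maps of the interval $[0,c_0]$ into itself by
\[
\gamma_j(z)=c_0\land(c_j\ba(c_0\ba z))\quad(1\le j\le m+1),\qquad\sigma=\gamma_{m+1}.
\]
For a word $u=a_{j_1}\cdots a_{j_k}$ in $a_1,\dots,a_m$, let $|u|=k$ and $\gamma_u=\gamma_{j_1}\circ\dots\circ\gamma_{j_k}$.

\begin{definition}
A tuple $(c_0,\dots,c_{r-1},d)$ \emph{detects} the word $u$ if:
\begin{enumerate}
\item $\sigma$ is injective and commutes with every $\gamma_j$;
\item $\gamma_\rho=\sigma^{|\rho|}$ for every relator $\rho$;
\item $d\le c_0$ and $\gamma_u(d)\neq\sigma^{|u|}(d)$.
\end{enumerate}
\end{definition}

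\begin{lemma}\label{lem:detect}
If $u\neq1$ in $G$, then $(C_0,\dots,C_{r-1},\{e_r\})$ detects $u$ in $\alg B$. If $u=1$ in $G$, no tuple in any $\mathsf V$-algebra detects $u$.
\end{lemma}
\begin{proof}
The $C_j$-world closest to $(n,g,0)$ is $(n+1,ga_j,j)$, and the $C_0$-world closest to the latter is $(n+2,ga_j,0)$. From $\infty_0$, the same two steps lead back to $\infty_0$. So in $\alg B$ the map $\gamma_j$ takes preimages under the permutation $(n,g,0)\mapsto(n+2,ga_j,0)$ of $C_0$ that fixes $\infty_0$. Likewise $\gamma_u$ takes preimages under $(n,g,0)\mapsto(n+2|u|,gu,0)$. Conditions (1) and (2) follow. Moreover $\gamma_u(\{e_r\})=\{(-2|u|,u^{-1},0)\}$ and $\sigma^{|u|}(\{e_r\})=\{(-2|u|,1,0)\}$, which gives (3) if $u\neq1$.

Now assume (1) and (2) in any algebra, and call a word $s$ \emph{null} if $\gamma_s=\sigma^{|s|}$. For a relator $\rho$ we have $\gamma_{s\rho t}=\sigma^{|\rho|}\circ\gamma_{st}$. As $\sigma$ is injective, $s\rho t$ is null iff $st$ is. The empty word is null, and hence so is every word equal to $1$ in $G$. For such a word (3) fails.
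\end{proof}

\subsection{The boundary of decidability}

\begin{theorem}\label{thm:decision}
Fix $\Sigma$, and consider the problem of deciding, given $\varphi$, whether $\VSig+\varphi$ is strongly complete.
\begin{enumerate}
\item The problem is decidable for $\varphi$ of depth at most one.
\item If $\ax A\in\Sigma$, it is decidable for arbitrary $\varphi$.
\item If $\ax A\notin\Sigma$, it is undecidable for $\varphi$ of depth two.
\end{enumerate}
The same holds for canonicity in place of strong completeness.
\end{theorem}
\begin{proof}
Item (1) follows from Theorem \ref{thm:main} and Proposition \ref{prop:decidable}, and then (2) follows by Corollary \ref{cor:absolute}. We prove (3) by reducing the word problem of $G$.

For a word $u$, let $\theta_u$ be the following sentence about $\mathsf V$-algebras: for every $N$-partition, some $(r+1)$-tuple of terms of $\mathcal T$, evaluated at the partition, detects $u$. Detection is a universal first-order condition and $\mathcal T$ is finite, so $\theta_u$ can effectively be written as a universal sentence. Let $\alpha_u$ be obtained from its quantifier-free part by replacing each equation $s=t$ with $\Box(s\leftrightarrow t)$, and reading the logical connectives as Boolean operations.

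Say that $\Box$ is \emph{universal} in a nontrivial $\mathsf V$-algebra if $\Box a=0$ for all $a\neq1$. Such an algebra validates $\alpha_u$ iff it satisfies $\theta_u$. Put $\LL_u=\ax{VCSU}+\alpha_u$.

Suppose that $u\neq1$ in $G$. The operator $\Box$ is universal in $\alg B$, so $\alg B$ is an $\LL_u$-algebra by Lemmas \ref{lem:generate} and \ref{lem:detect}. Since $\alg B$ refutes every $\ax B_n$, Corollary \ref{cor:stalnaker} shows that $\LL_u$ is neither strongly complete nor canonical.

Suppose that $u=1$ in $G$. We claim that $\ax B_{N-1}\in\LL_u$. Otherwise some $\LL_u$-algebra has elements $b_1,\dots,b_N$ and an ultrafilter $x$ containing all $\Diamond b_i$, and all $\Box\neg(b_i\land b_j)$ for $i\neq j$. By $\ax U$, the filter $\{a:\Box a\in x\}$ is closed under $\Box$, so we can form the quotient by it. There the $b_i$ are nonzero and pairwise disjoint, and enlarging one of them gives an $N$-partition. Moreover $\Box$ is universal in the quotient, since by $\ax U$ again $\Box a\notin x$ implies $\Box\neg\Box a\in x$. So the quotient satisfies $\theta_u$, and some tuple detects $u$. This contradicts Lemma \ref{lem:detect} and proves the claim. By Corollary \ref{cor:stalnaker}, $\LL_u$ is canonical and strongly complete.

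It remains to lower the depth. Take a new variable $q_\psi$ for each subformula $\psi$ of $\alpha_u$. Let $\psi^\circ$ be $\psi$ with each immediate subformula $\chi$ replaced by $q_\chi$, and set
\[
\alpha_u'=\Box\Big(\bigwedge_\psi(q_\psi\leftrightarrow\psi^\circ)\Big)\to q_{\alpha_u}.
\]
This formula has depth two. Substituting $\psi$ for each $q_\psi$, we derive $\alpha_u$ from it. Conversely, $\alpha_u\to\alpha_u'$ is valid in all frames for $\ax C$ and $\ax U$, so it belongs to $\ax{VCU}$. Hence, if $\ax A\notin\Sigma$, then $\LL_u=\VSig+(\ax C\land\ax S\land\ax U\land\alpha_u')$. The added axiom has depth two and is computable from $u$, which completes the reduction.
\end{proof}

\section{Conclusions}

We have found the exact extent of strong completeness with respect to sphere frames among the non-iterative extensions of Lewis's logics, and among all extensions of $\ax{VA}$ and of $\ax{VS}$. In these cases there is a single obstruction. A logic that permits arbitrarily long finite chains of spheres is consistent with infinite descending ones. In a frame, unions along such chains produce ties between arbitrarily many disjoint propositions, and the logic is strongly complete exactly when it permits these ties.

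For the remaining extensions, tameness is necessary but not sufficient, and we have not given a structural characterization. Theorem \ref{thm:decision} shows that no such characterization can be effective, already at depth two and above $\ax{VCSU}$.

\end{document}
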